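# Direct and twisted inverse images of Cartier crystals: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blickle and Böckle showed that $Rf_*$ preserves Cartier crystals when $f$ is of finite type, and that $f^!$ acts on them with bounded cohomological dimension when $f$ is essentially of finite type. We give a short proof in the same generality. The functor $f^!$ is obtained from the fact that $Rf_*$ commutes with the free Cartier module functor. Its boundedness follows from one application of Grothendieck's vanishing theorem on $\mathbb P^n_X$, with no stratification or induction on dimension.

## 1. Introduction

### The theorem

Fix a prime power $q$ and an $\mathbb F_q$-algebra $\Lambda$ essentially of finite type. The schemes $X,Y,\dots$ are noetherian and separated over $\mathbb F_q$, and their $q$-Frobenius $\sigma$ is finite. A *module* on $X$ is a quasi-coherent sheaf on $X_\Lambda=X\times\operatorname{Spec}\Lambda$, viewed as a sheaf of $\mathcal O_X\otimes\Lambda$-modules on $X$. Coherence always refers to $X_\Lambda$. We write $f_*,f^*,f^!$ for the functors attached to $f\times\mathrm{id}$, and put $F=\sigma\times\mathrm{id}$.

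A *Cartier module* is a module $M$ with a map $\kappa\colon F_*M\to M$. Equivalently, $\kappa$ is a $\Lambda$-linear endomorphism of the sheaf $M$ with $\kappa(a^qm)=a\kappa(m)$ for $a\in\mathcal O_X$. We call $M$

- *nilpotent* if $\kappa^e=0$ for some $e$;
- *locally nilpotent* if it is a union of nilpotent Cartier submodules;
- *nil-coherent* if it has a coherent Cartier submodule with locally nilpotent quotient.

Let $U\colon\mathcal C(X)\to\mathcal Q(X)$ be the forgetful functor from Cartier modules to modules. Let $\pi\colon\mathcal C(X)\to\operatorname{QCrys}(X)$ be the quotient by the locally nilpotent Cartier modules. Objects of $\operatorname{QCrys}(X)$ are *quasi-crystals*. Those isomorphic to $\pi M$ with $M$ coherent are *crystals*. The subscript in $D_{\rm crys}$ means that all cohomology objects are crystals.

**Theorem.** *Let $f\colon Y\to X$ be a morphism.*

**(A)** *For $*\in\{b,+,-,\emptyset\}$, the usual functor $Rf_*$ induces an exact $\Lambda$-linear functor*
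$$Rf_*\colon D^*(\operatorname{QCrys}(Y))\to D^*(\operatorname{QCrys}(X)).$$
*If $f$ is of finite type, it preserves $D^*_{\rm crys}$.*

**(B)** *Let $f$ be essentially of finite type, and put $d=\max_{y\in Y}\operatorname{trdeg}(k(y)/k(f(y)))$. The usual functor $f^!$ induces an exact $\Lambda$-linear functor*
$$f^!\colon D^+(\operatorname{QCrys}(X))\to D^+(\operatorname{QCrys}(Y))$$
*which preserves $D^+_{\rm crys}$. For every quasi-crystal $M$, the cohomology of $f^!M$ lies in degrees $[-d,\dim X]$. In particular, $f^!$ preserves $D^b$ and $D^b_{\rm crys}$.*

**(C)** *The following hold on $D^+$ and on $D^+_{\rm crys}$. If $f$ is proper, $Rf_*$ is left adjoint to $f^!$. If $i\colon Z\to X$ is a closed immersion with open complement $j$, then $j^!=j^*$ is left adjoint to $Rj_*$, and there is a natural exact triangle*
$$i_*i^!\to\mathrm{id}\to Rj_*j^*\to i_*i^![1].$$
*Moreover, $i_*$ is an equivalence onto the kernel of $j^*$, with inverse $i^!$.*

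Parts (A) and (B) are the main results of [BB]. Part (C) collects the adjunctions, the triangle and the Kashiwara equivalence announced with them in [BB, §1.1].

The interval stated in [BB, Theorem 4.2.1] is $[-\dim Y,\dim X]$. For $f$ of finite type, $d$ is the largest fibre dimension, so $d\le\dim Y$ and (B) implies that statement. For $f$ only essentially of finite type, the endpoint $-\dim Y$ is incorrect, as the example in §6 shows.

### Previous proofs

The only treatment I know in this generality is [BB]. There $f^!$ is defined through an asserted equivalence between $D(\mathcal C(X))$ and the category of pairs $(K,\,F_*K\to K)$ in $D(\mathcal Q(X))$. Compatibilities and adjunctions are then checked by diagram chases. Boundedness is proved by a double induction on $\dim X$ and $\dim Y$. That induction uses the triangle in (C), passage to reduced schemes, generic regularity, and an analysis of morphisms between regular schemes.

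Mattis and Weiß [MW] point out that this comparison functor is not faithful. They prove an $\infty$-categorical replacement and announce a construction of $f^!$ based on it.

Baudin [Ba] constructs $f^!$ on bounded complexes of crystals, for finite type morphisms and without the coefficient ring $\Lambda$. He does so by first proving a duality between Cartier crystals and perverse constructible étale sheaves. Ren [Re] gives an $\infty$-categorical form of the underlying Frobenius–Cartier duality.

### What is new

The contribution is the proof of (B).

1. **Construction (§4).** We take the right adjoint of proper direct image on Cartier complexes. Four bijections of Hom sets identify it with the classical functor. No comparison of derived categories is needed. The proper adjunction holds by definition, and preservation of nilpotence is read off from the counit.
2. **Boundedness (§6).** One application of Grothendieck vanishing replaces the double induction. It treats singular and non-reduced schemes, and all quasi-crystals, directly.

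The other ideas are known, and we include their proofs. The estimate behind (A) is Anderson's [An], as in [BB], and our attractors are a variant of his nuclei. Lemma 2 is standard. Lemma 4 follows Deligne's argument in the appendix to [RD]. Lemma 6 is from [BB, §4.1] and [BF]. The free Cartier module functor appears in [BF] and [MW]. The use of Brown representability in duality is due to Neeman [Ne]. A marginal note in the source file of [BB] suggests trying it for Cartier modules, but does not carry this out.

### Standard results used

We cite no result about Cartier modules. Besides textbook commutative and homological algebra, we use the following.

**(S1)** If a Serre subcategory of a Grothendieck category is closed under direct sums, the quotient functor $\pi$ has a right adjoint $s$, and the counit $\pi s\to\mathrm{id}$ is an isomorphism [Ga, Ch. III].

**(S2)** If $\mathcal A$ is a Grothendieck category, every exact functor from $D(\mathcal A)$ to a triangulated category that preserves direct sums has an exact right adjoint [KS, Theorem 14.3.1].

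**(S3)** A separated, essentially finite type morphism of noetherian schemes factors as $pj$, with $p$ proper and $j$ a *localizing immersion* [Na, Theorem 4.1]. This means that $j$ is injective and locally of the form $\operatorname{Spec}S^{-1}A\to\operatorname{Spec}A$. Localizing immersions are flat monomorphisms, are stable under base change, and satisfy $j^*=j^{-1}$ [Na, §2].

**(S4)** For such morphisms there is a pseudofunctor $f\mapsto f^!$ on bounded below quasi-coherent complexes, with these properties [RD; Li, Ch. 4; Na, §5].

- For a localizing immersion, $j^!=j^*$.
- For proper $p$, the functor $p^!$ is the restriction to $D^+$ of the right adjoint of $Rp_*$ on unbounded complexes. On $D^+$, both $p^!$ and its counit commute with flat base change.
- For a closed immersion $i$ with source $Z$, we have $i_*i^!=R\mathcal Hom(i_*\mathcal O_Z,-)$.
- For $h\colon\mathbb P^n_X\to X$, we have $h^!=h^*(-)\otimes\Omega^n_h[n]$.

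**(S5)** On a noetherian scheme $T$, injective quasi-coherent sheaves are flasque [Ha, Exercise III.3.6]. For $N$ quasi-coherent and $Z\subset T$ closed, the local cohomology sheaves $\mathcal H^m_Z(N)$ vanish for $m>\dim T$ [BS, 6.1.2]. A noetherian scheme with finite Frobenius has finite dimension [Ku, Proposition 1.1].

## 2. Nilpotence and nil-coherence

Since $\kappa$ is an endomorphism of the underlying abelian sheaf, $f_*$ acts on Cartier modules. So does $j^*=j^{-1}$ for a localizing immersion. The usual restriction, adjunction and base change maps between these functors commute with $\kappa$ by naturality.

Every module is the directed union of its coherent submodules. Coherent submodules lift along surjections and extend from open subsets. For a submodule $N$ of a Cartier module $M$, let $\kappa N$ be the image of $F_*N$. It is coherent if $N$ is, because $F$ is finite. Call $N$ *stable* if $\kappa N\subset N$.

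An *attractor* of $M$ is a coherent submodule $C$ such that every coherent $N\subset M$ satisfies $\kappa^eN\subset C$ for all $e\gg0$. In that case $\sum_{e\ge0}\kappa^e(C+N)$ is coherent, since almost all its terms lie in $C$. It is a stable attractor containing $N$. Hence:

- $M$ is locally nilpotent if and only if $0$ is an attractor;
- $M$ is nil-coherent if and only if it has an attractor.

In particular, a nil-coherent module is a union of coherent Cartier submodules, a condition that [BB] includes in the definition.

**Lemma 1.**

(a) *The locally nilpotent and the nil-coherent modules each form a Serre subcategory of $\mathcal C(X)$. The first is closed under direct sums.*

(b) *Both properties are preserved by pullback along localizing immersions, and can be checked on an open cover.*

(c) *For an affine morphism $g$, the functor $g_*$ preserves local nilpotence. If $g$ is also of finite type, it preserves nil-coherence.*

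*Proof.* (a) The claim about direct sums is clear. Let $0\to M'\to M\to M''\to0$ be exact. An attractor of $M$ gives attractors of $M'$ and $M''$ by intersection and image.

Conversely, suppose $M'$ and $M''$ have attractors. Choose a coherent $G\subset M$ mapping onto a stable attractor of $M''$. Then $\kappa G$ is a coherent submodule of $G+M'$. Hence $\kappa G\subset G+C'$ for some stable attractor $C'$ of $M'$, and $C=G+C'$ is stable.

Given a coherent $N\subset M$, there are $e$ and a coherent $N'\subset M'$ with $\kappa^eN\subset G+N'$. Therefore
$$\kappa^{e+e'}N\subset C+\kappa^{e'}N'\subset C\qquad(e'\gg0),$$
so $C$ is an attractor. If $M'$ and $M''$ are locally nilpotent, we can take $G=C'=0$.

(b) The functor $j^*$ is exact and preserves coherence, nilpotence and directed unions. Conversely, given attractors on a finite open cover, extend them to coherent submodules of $M$, extending $0$ by $0$. Their sum is an attractor.

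(c) The functor $g_*$ is exact and preserves nilpotence and directed unions. This proves the first claim.

For the second, by (a) and (b) we may assume that $g$ is given by a ring map $A\to B$, that $t_1,\dots,t_n$ generate the $A$-algebra $B$, and that $M$ is finite over $B\otimes\Lambda$. Choose a finite $A\otimes\Lambda$-submodule $M_0$ with $BM_0=M$, and put
$$M_r=\sum_{0\le\alpha_1,\dots,\alpha_n\le r}t^\alpha M_0 .$$
These finite $A\otimes\Lambda$-modules exhaust $M$. Since $\kappa M_{q-1}$ is finite, it lies in some $M_c$.

Write $\alpha=q\beta+\gamma$ with $0\le\gamma_l<q$ for all $l$. Then $\kappa(t^\alpha m)=t^\beta\kappa(t^\gamma m)$, so
$$\kappa M_r\subset M_{\lfloor r/q\rfloor+c}.$$
The index on the right is less than $r$ if $r>2c$, and is at most $2c$ otherwise. Thus $M_{2c}$ is an attractor of $g_*M$. ∎

**Free Cartier modules.** For a module $N$, put
$$LN=\bigoplus_{e\ge0}F^e_*N,\qquad \kappa\colon F_*LN=\bigoplus_{e\ge1}F_*^eN\hookrightarrow LN .$$
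A map $\alpha\colon N\to UM$ extends uniquely to a Cartier map $LN\to M$, with components $\kappa^e\circ F^e_*\alpha$. So $L$ is left adjoint to $U$.

Both functors are exact. Hence the adjunction passes to derived categories, and $U$ preserves injectives. By (S5), injective Cartier modules are flasque. Kernels and colimits in $\mathcal C(X)$ are computed in $\mathcal Q(X)$, and $L$ takes a generator to a generator. Thus $\mathcal C(X)$ is a Grothendieck category.

Call a map of complexes a *nil-equivalence* if its cone has locally nilpotent cohomology, that is, if $\pi$ makes it a quasi-isomorphism.

**Lemma 2.** *Let $T\colon D^*(\mathcal C(X))\to D^*(\mathcal C(Y))$ be exact and $\Lambda$-linear, and suppose it preserves complexes with locally nilpotent cohomology. Then $T$ descends along $\pi$ to an exact $\Lambda$-linear functor on $D^*(\operatorname{QCrys})$. Natural transformations and adjunctions between such functors also descend. If $T$ preserves complexes with nil-coherent cohomology, the descended functor preserves $D^*_{\rm crys}$.*

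*Proof.* Apply the functor $s$ of (S1) termwise to complexes. Since $\pi s\cong\mathrm{id}$, it takes quasi-isomorphisms to nil-equivalences, and each unit $K\to s\pi K$ is a nil-equivalence. So $\pi$ and $s$ induce inverse equivalences between $D^*(\operatorname{QCrys})$ and the localization of $D^*(\mathcal C)$ at nil-equivalences. The universal property of localization gives the assertions about descent.

An isomorphism in $\operatorname{QCrys}$ is represented by a zigzag of maps with locally nilpotent kernels and cokernels. By Lemma 1(a), $\pi M$ is therefore a crystal exactly when $M$ is nil-coherent. This gives the last assertion. ∎

## 3. Direct images: proof of (A)

Choose a finite affine open cover of $Y$. Each intersection $V$ of members of the cover is affine, and $V\to X$ is an affine morphism, because $Y$ and $X$ are separated. Hence
$$T_V(M)=(f|_V)_*(M|_V)$$
is an exact functor, both on modules and on Cartier modules.

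The usual $Rf_*K$ is the total complex of $f_*\check C^\bullet(K)$, where $\check C^\bullet$ is the alternating Čech resolution. Use the same formula for Cartier complexes. It is independent of the cover, since the union of two covers gives a complex mapping quasi-isomorphically to both. On $D^+$ it is the right derived functor of $f_*$, since injective Cartier modules are flasque.

The complex $Rf_*K$ has a finite filtration whose graded pieces are finite sums of shifts of the complexes $T_VK$. Also $H^m(T_VK)=T_V(H^mK)$. By Lemma 1, $Rf_*$ preserves complexes with locally nilpotent cohomology. If $f$ is of finite type, it also preserves those with nil-coherent cohomology. It respects each boundedness condition, so Lemma 2 proves (A). ∎

Each $T_V$ commutes with $F_*$ and with direct sums. Consequently $Rf_*$ preserves direct sums, and already on complexes we have
$$U\,Rf_*=Rf_*\,U,\qquad Rf_*\,L=L\,Rf_*. \tag{1}$$
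These identifications respect the unit $N\to ULN$, which is the inclusion of the summand $e=0$.

## 4. Construction of the twisted inverse image

**Proposition 3.** *Let $p\colon P\to X$ be proper. Then $Rp_*\colon D(\mathcal C(P))\to D(\mathcal C(X))$ has an exact $\Lambda$-linear right adjoint $p^!$. After forgetting Cartier structures, $p^!$ and its counit $\operatorname{tr}\colon Rp_*p^!\to\mathrm{id}$ are the classical right adjoint and counit.*

*Proof.* The adjoint exists by (S2), and is $\Lambda$-linear because $Rp_*$ is. For $N\in D(\mathcal Q(P))$ and $K\in D(\mathcal C(X))$, formula (1) gives
$$
\begin{aligned}
\operatorname{Hom}(N,Up^!K)&=\operatorname{Hom}(LN,p^!K)=\operatorname{Hom}(Rp_*LN,K)\\
&=\operatorname{Hom}(L\,Rp_*N,K)=\operatorname{Hom}(Rp_*N,UK).
\end{aligned}
$$
Since (1) respects the unit, this bijection sends $\alpha$ to $U(\operatorname{tr})\circ Rp_*\alpha$. This is the universal property of the classical right adjoint and its counit. ∎

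The map $\operatorname{tr}$ is a morphism in $D(\mathcal C(X))$, so it commutes with $\kappa^e$. Thus, on underlying complexes, the map $\kappa^e\colon F^e_*p^!K\to p^!K$ is adjoint to
$$Rp_*F^e_*p^!K=F^e_*Rp_*p^!K\xrightarrow{\ F^e_*\operatorname{tr}\ }F^e_*K\xrightarrow{\ \kappa^e\ }K. \tag{2}$$
In particular, **if $\kappa^e=0$ on $K$, then $\kappa^e=0$ on every $H^m(p^!K)$.**

For $f$ essentially of finite type, choose $f=pj$ as in (S3) and define
$$f^!=j^*p^!\colon D^+(\mathcal C(X))\to D^+(\mathcal C(Y)).$$
By Proposition 3 and (S4), there is a natural isomorphism $Uf^!\cong f^!U$.

**Lemma 4.** *Up to natural isomorphism, $f^!$ is independent of the factorization.*

*Proof.* Let $f=p_1j_1=p_2j_2$, with $p_l\colon P_l\to X$. Let $P$ be the scheme-theoretic image of $Y$ in $P_1\times_XP_2$. Write $j\colon Y\to P$, $g\colon P\to P_1$ and $p=p_1g$ for the resulting maps.

After base change along the flat monomorphism $j_1$, the map $Y\to P_1\times_XP_2$ becomes the graph $Y\to Y\times_XP_2$, a closed immersion. Scheme-theoretic images commute with flat base change, so $Y\times_{P_1}P=Y$. Hence $j$ is a localizing immersion, and the base change of $g$ is $\mathrm{id}_Y$.

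Flat base change gives $j_1^*Rg_*\cong j^*$ on Cartier complexes. We obtain a natural map
$$j^*g^!\cong j_1^*Rg_*g^!\xrightarrow{\ j_1^*\operatorname{tr}\ }j_1^* .$$
By Proposition 3 and (S4), its underlying map on $D^+$ is identified with the counit for $\mathrm{id}_Y$. So it is an isomorphism. Uniqueness of adjoints gives $p^!\cong g^!p_1^!$, hence $j^*p^!\cong j_1^*p_1^!$. By symmetry, $j^*p^!\cong j_2^*p_2^!$. ∎

*Remark.* In [BB] the structure map of $f^!K$ is prescribed through its adjoint $f^!K\to f^!F^!K\cong F^!f^!K$. Ours is the same. The prescription respects composition, so it suffices to check $p$ and $j$. For $p$ it is (2) with $e=1$, since $p^!F^!\cong F^!p^!$ arises from $F_*Rp_*=Rp_*F_*$ by passing to right adjoints. For $j$, the Frobenius square is cartesian and $j^*F^!\cong F^!j^*$ is flat base change. This respects counits, so the prescription gives $j^*\kappa$.

## 5. Passage to crystals

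The next lemma is classical and does not involve Frobenius.

**Lemma 5.** *For $f$ essentially of finite type, the functors $H^mf^!\colon\mathcal Q(X)\to\mathcal Q(Y)$ preserve coherence and filtered colimits. Moreover, $f^!D^{\ge0}\subset D^{\ge-d}$.*

*Proof.* Locally $f$ is given by $A\to S^{-1}(R/\mathfrak a)$, where $R=A[t_1,\dots,t_n]$. Finitely many such charts cover $Y$, so $d$ is finite. By (S4) and flatness of $\Lambda$ over $\mathbb F_q$,
$$H^m(f^!K)=S^{-1}\operatorname{Ext}^{m+n}_R(R/\mathfrak a,\,K\otimes_AR).$$
Resolving $R/\mathfrak a$ by finite free $R$-modules proves the first assertion.

For the second, the hypercohomology spectral sequence reduces us to a single module $K=M$. We may assume $n>d$. Let $y$ be a point of the chart and $x=f(y)$. In the regular local ring $\bar R=R_y\otimes_Ak(x)$, a prime containing $\mathfrak a$ corresponds to a point $y'$ of $Y$ over $x$. Its height is
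$$n-\operatorname{trdeg}(k(y')/k(x))\ge n-d.$$
So $\mathfrak aR_y$ contains an $\bar R$-regular sequence of length $n-d$.

By the local flatness criterion [Ma, Corollary to Theorem 22.5], this sequence is $R_y$-regular and its successive quotients are $A$-flat. It is therefore weakly regular on $M\otimes_AR_y$. Hence $\operatorname{Ext}^l_R(R/\mathfrak a,M\otimes_AR)_y=0$ for $l<n-d$. ∎

Now regard $H^mf^!$ as a functor on Cartier modules. It preserves nilpotence by (2). By Lemma 5 it therefore preserves local nilpotence, and it preserves coherence. By the long exact sequence and Lemma 1(a), it preserves nil-coherence.

For $K\in D^+(\mathcal C(X))$, Lemma 5 gives
$$H^m(f^!K)=H^m(f^!\tau_{\le m+d}K).$$
The truncated complex is a finite iterated extension of shifts of cohomology modules of $K$. Thus $f^!$ preserves complexes with locally nilpotent cohomology, and those with nil-coherent cohomology. Lemmas 2 and 5 now give all of (B) except the upper bound $\dim X$.

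## 6. Boundedness

**Lemma 6.** *For a closed immersion $i\colon Z\to T$ and $K\in D^+(\mathcal C(T))$, there is a natural nil-equivalence $i_*i^!K\to R\Gamma_ZK$.*

*Proof.* Let $\mathfrak a$ be the ideal of $Z$. For a Cartier module $M$, let $M[\mathfrak a]$ be the subsheaf killed by $\mathfrak a$, and let $\Gamma_ZM$ be the subsheaf of sections supported on $Z$. Both are stable.

If $N\subset\Gamma_ZM$ is coherent, then $\mathfrak a^{q^e}N=0$ for $e\gg0$. The identity $a\kappa^e(m)=\kappa^e(a^{q^e}m)$ then gives $\kappa^eN\subset M[\mathfrak a]$. So $\Gamma_ZM/M[\mathfrak a]$ is locally nilpotent.

Let $K\to E^\bullet$ be a bounded below injective resolution in $\mathcal C(T)$. The functor $M\mapsto M[\mathfrak a]$ is right adjoint to the exact functor $i_*$, so $i_*i^!K=E^\bullet[\mathfrak a]$. The terms of $E^\bullet$ are flasque, so $R\Gamma_ZK=\Gamma_ZE^\bullet$ computes ordinary local cohomology on $T$. The inclusion $E^\bullet[\mathfrak a]\subset\Gamma_ZE^\bullet$ has termwise locally nilpotent cokernel, and is the required map. ∎

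**End of the proof of (B).** Let $M$ be a Cartier module on $X$, and let $m>\dim X$. We must show that $H^m(f^!M)$ is locally nilpotent. Write $f=pj$ with $p\colon P\to X$ proper. By Lemma 1(b), it suffices to treat $H^m(p^!M)|_V$, where $V\subset P$ is an affine open lying over an affine open of $X$.

Such a $V$ admits an immersion into $\mathbb P^n_X$ over $X$, for some $n$. So $V$ is open in a closed subscheme $i\colon Z\to\mathbb P^n_X$. Let $h\colon\mathbb P^n_X\to X$ be the projection. Both $P$ and $Z$ compactify $V\to X$, so Lemma 4 and uniqueness of adjoints give
$$(p^!M)|_V\cong(i^!h^!M)|_V .$$

By Proposition 3 and (S4), $h^!M$ has cohomology only in degree $-n$. Thus $h^!M\cong N[n]$ for some Cartier module $N$. We do not need to know its structure map. By Lemma 6,
$$\pi\, i_*H^m(i^!h^!M)\cong\pi\,\mathcal H^{m+n}_Z(N).$$
The sheaf $\mathcal H^{m+n}_Z(N)$ vanishes by (S5), because
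$$m+n>\dim X+n=\dim\mathbb P^n_X .$$
Here $N$ is regarded as a quasi-coherent sheaf on $\mathbb P^n_X$, so $\Lambda$ does not enter the bound.

Hence $i_*H^m(i^!h^!M)$ is locally nilpotent. So is $H^m(i^!h^!M)$, which has the same Cartier submodules, and so is its restriction to $V$. Since $\dim X$ is finite by (S5), this completes the proof of (B). ∎

**Example (the lower endpoint).** Take $\Lambda=\mathbb F_q$, $X=\operatorname{Spec}\mathbb F_q$, $Y=\operatorname{Spec}\mathbb F_q(t)$ and $M=(\mathbb F_q,\mathrm{id})$. Factor $f$ through $p\colon\mathbb P^1\to X$. Then $p^!M=\Omega^1[1]$.

By (2), $\kappa$ acts as the identity on $H^1(\mathbb P^1,\Omega^1)$, so no power of $\kappa$ vanishes on $\Omega^1$. Since $\Omega^1$ is torsion-free, no power vanishes at the generic point. Thus $H^{-1}(f^!M)$ is a nonzero crystal, although $\dim Y=0$. Here $d=1$, so our bound is attained.

## 7. Proof of (C)

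On $D^+(\mathcal C)$, the proper adjunction holds by construction. For an open immersion, $j^*$ is an exact left adjoint of $j_*$, so it is left adjoint to $Rj_*$. Both adjunctions descend by Lemma 2.

For a bounded below complex $E^\bullet$ of injective Cartier modules, flasqueness gives an exact sequence
$$0\to\Gamma_ZE^\bullet\to E^\bullet\to j_*j^*E^\bullet\to0,$$
whose last term computes $Rj_*j^*E^\bullet$. Applying $\pi$ and Lemma 6 gives the triangle. Its first map is the counit.

Clearly $j^*i_*=0$. By the triangle, the counit $i_*i^!K\to K$ is an isomorphism whenever $j^*K=0$. Apply this to $K=i_*K'$. The triangle identity for the adjunction shows that $i_*$ takes the unit $K'\to i^!i_*K'$ to an isomorphism. Since $i_*$ is exact and reflects local nilpotence, the unit is itself an isomorphism. This proves the equivalence.

By (A) and (B), all these functors preserve boundedness and the condition that the cohomology consists of crystals. The statements therefore restrict to $D^+_{\rm crys}$, $D^b$ and $D^b_{\rm crys}$. ∎
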